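# ANALYTIC COMBS INSIDE HEDGEHOGS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short, self-contained proof of Biswas's theorem that the common hedgehog of a Cantor set of commuting non-linearisable maps can contain a smooth bi-Hölder comb. The maps are built explicitly from the functions $\int_0^z e^{-(2u)^q}du$. The comb is the orbit of one straight segment under the commuting family, so all of its curves are real-analytic.*

## 1. Introduction.

Let $f(z)=e^{2\pi it}z+O(z^2)$, with $t$ irrational, be holomorphic near $0$, and write $R_t(z)=e^{2\pi it}z$. The map $f$ is *linearisable* if $f\circ L=L\circ R_t$ for some holomorphic germ $L(w)=w+O(w^2)$. In that case $0$ is surrounded by invariant curves. Pérez-Marco showed that invariant continua exist even when linearisation fails:

**Theorem (Pérez-Marco, [7]).** *Suppose that $f$ and $f^{-1}$ are univalent near the closure of a Jordan domain $\Omega\ni0$. Then $\overline\Omega$ contains a compact connected set $K$, with connected complement, which contains $0$, meets $\partial\Omega$, and satisfies $f(K)=f^{-1}(K)=K$.*

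A set with these properties is called a *hedgehog* when it does not lie in the closure of a linearisation domain. A *comb* is a homeomorphic copy of the product of a Cantor set and an interval. Carrying out a proposal of Pérez-Marco [9], Biswas [2] constructed a hedgehog containing a smooth comb. We prove his theorem with two additions: the curves are real-analytic, and the Cantor set is given by a closed recursion. We write ${\bf D}_r=\{|z|<r\}$ and ${\bf D}={\bf D}_1$.

**Main Theorem.** *There are an explicit Cantor set $C\subset{\bf R}$ and commuting holomorphic maps $f_t(z)=e^{2\pi it}z+O(z^2)$, $t\in C$, univalent on ${\bf D}_2$, such that the $f_t$ with $t$ irrational are non-linearisable and share a hedgehog $K\subset\overline{\bf D}$. The formula*
$$\Psi(\theta,s)=f_\theta(s/2)$$
*defines a homeomorphism from $C\times[1,2]$ onto a comb ${\cal E}\subset K$, and:*

*(a) each curve $s\mapsto\Psi(\theta,s)$ is real-analytic, with non-vanishing derivative;*

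*(b) $\Psi$ is Hölder continuous of every exponent $\alpha\in(0,1)$, and its inverse is Lipschitz.*

Thus the Cantor set $C_0$ which indexes the comb in [2] can be taken to be $C$ itself.

The proof in [2] uses the tube-log Riemann surfaces of [8], [9] and estimates from [9]. It obtains the comb as a $C^\infty$ limit of graphs, through an induction with four hypotheses and six conditions at each stage. Chéritat [5] later replaced the Riemann surfaces by entire maps without critical points, produced by Runge's theorem, and took infinite compositions of flows of the associated vector fields. Biswas [4] used this scheme to obtain hedgehogs of positive area. We use the same scheme, with two simplifications.

First, one explicit family of entire maps suffices. Their inverse branches have non-negative Taylor coefficients, and this gives all the geometric control we need. Second, the comb needs no construction of its own: once $K$ contains $[0,1]$, it contains every arc $f_\theta([0,1])$. Apart from basic complex analysis and differential equations, the only result we use is Pringsheim's theorem.

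## 2. The construction.

### 2.1 General idea of the construction.

We define entire maps $H_n$ without critical points. The rotation flow, pulled back by $H_n$, is the flow of an entire vector field $X_n$. For very short times this flow is defined on a large disk and is close to the identity. The maps $f_t$ are infinite compositions of such short-time maps, one for each $n$, and they commute because of the rotational symmetry of the factors of $H_n$.

An inverse branch of $H_n$ carries $\overline{\bf D}$ to a closed Jordan domain $K_n$. These domains decrease and all contain $[0,1]$, while their conformal radii tend to $0$. Their intersection is the hedgehog. Finally, every $X_n$ is vertical along $[1/2,1]$ and bounded away from zero there, which separates the curves of the comb.

### 2.2 Choice of the parameters.

Put $q_0=1$, $b_1=5$, and define positive integers for $n\ge1$ by
$$M_n=7b_n^2,\qquad q_n=(M_nq_{n-1})^{n+1},\qquad b_{n+1}=6b_n\,3^{(2b_n)^{q_n}}.$$
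Note that $q_{n-1}$ divides $q_n$. Set $\delta_n=M_n/q_n$. Since $q_n\ge M_n^2q_{n-1}$ and $M_n\ge175$, we have $1/q_n\le\delta_n\le1/(175\,q_{n-1})$. Also $M_n\le q_n^{1/(n+1)}$. Hence
$$\sum_{k>n}\delta_k\le\frac1{10q_n}\quad(n\ge0),\qquad\quad\delta_n^2\le\frac1{q_n},\quad\delta_n\le q_n^{-n/(n+1)}\quad(n\ge1).\tag{1}$$

The set of times is
$$C=\Big\{\,t=\sum_{n\ge1}\frac{\epsilon_n}{q_n}\ :\ \epsilon_n\in\{-1,0,1\}\Big\}.$$
If the digit sequences of $t,t'\in C$ first differ in the $n$-th place, then (1) gives
$$\frac1{2q_n}\le|t-t'|\le\frac3{q_n}.\tag{2}$$
So the digits are determined by $t$, and $C$ is a Cantor set. We write $t_n=\sum_{k\le n}\epsilon_k/q_k$, with $t_0=0$. We call $t$ *terminating* if $t=t_n$ for some $n$.

### 2.3 The entire maps.

For an integer $q\ge1$ let
$$h_q(z)=\frac1{I_q}\int_0^ze^{-(2u)^q}\,du,\qquad I_q=\int_0^1e^{-(2u)^q}\,du.$$
Integrating over $[0,1/2]$ and over $[0,\infty)$ gives
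$$\frac16<\frac1{2e}\le I_q\le\frac12\,\Gamma\Big(1+\frac1q\Big)\le\frac12 .$$
The map $h_q$ is entire, has no critical points, fixes $0$, and commutes with $R_{1/q}$. It satisfies $h_q'(0)\ge2$, and it restricts to an increasing concave bijection of $[0,1]$.

**Lemma 2.3.1.** *The inverse branch $k_q$ of $h_q$ which fixes $0$ is holomorphic on a neighbourhood of $\overline{\bf D}$. It maps $\overline{\bf D}$ into itself and $[0,1]$ onto itself.*

**Proof:** Write $k_q(w)=\sum_{j\ge1}c_jw^j$, with radius of convergence $\rho$. The equation
$$k_q'=I_q\exp\big((2k_q)^q\big)$$
gives $c_1=I_q$, and expresses $(j+1)c_{j+1}$ as a polynomial in $c_1,\dots,c_j$ with non-negative coefficients. Hence all $c_j\ge0$.

Pringsheim's theorem [6, Theorem IV.6] states that a power series with non-negative coefficients and finite radius of convergence $\rho>0$ has a singularity at the point $\rho$. But $h_q'>0$ on ${\bf R}$, so $k_q$ continues analytically along the whole of $[0,1]$, as the inverse of $h_q:[0,1]\to[0,1]$. Therefore $\rho>1$ and $k_q([0,1])=[0,1]$. For $|w|\le1$ we get $|k_q(w)|\le\sum c_j=k_q(1)=1$. $\diamondsuit$

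Now define
$$H_1={\rm id},\qquad H_{n+1}=h_{q_n}\circ H_n,\qquad X_n=2\pi i\,H_n/H_n'.$$
The maps $H_n$ are entire and have no critical points, so the functions $X_n$ are entire. We have $H_n(0)=X_n(0)=0$ and $H_n'(0)\ge2^{n-1}$.

**Lemma 2.3.2.** *(i) $|X_n|\le M_n$ on ${\bf D}_5$.*

*(ii) For $x\in[1/2,1]$, the number $X_n(x)$ is purely imaginary and ${\rm Im}\,X_n(x)\ge\pi$.*

**Proof:** (i) For $|z|\le b$ we have $|h_q(z)|\le6b\,e^{(2b)^q}$ and $|1/h_q'(z)|\le e^{(2b)^q}$. By induction and the chain rule, $|H_n|\le b_n$ and $|1/H_n'|\le b_n$ on ${\bf D}_5$. Thus $|X_n|\le2\pi b_n^2\le M_n$ there.

(ii) On $[0,1]$ the map $H_n$ is a composition of increasing concave maps, so it is increasing and concave. As $H_n(0)=0$, it follows that $H_n(x)\ge xH_n'(x)>0$. Hence $2\pi H_n(x)/H_n'(x)\ge2\pi x\ge\pi$. $\diamondsuit$

### 2.4 Construction of the limit dynamics.

For $\epsilon\in\{-1,0,1\}$, let $g_{n,\epsilon}$ be the time-$\epsilon/q_n$ map of the differential equation $\dot w=X_n(w)$. In particular $g_{n,0}={\rm id}$.

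**Lemma 2.4.1.** *The map $g_{n,\epsilon}$ is holomorphic on ${\bf D}_4$ and fixes $0$. On ${\bf D}_4$ it satisfies*
$$|g_{n,\epsilon}(z)-z|\le\delta_n,\qquad\Big|g_{n,\epsilon}(z)-z-\frac{\epsilon}{q_n}X_n(z)\Big|\le\frac1{q_n},\tag{3}$$
$$H_m\circ g_{n,\epsilon}=R_{\epsilon/q_n}\circ H_m\qquad\text{for all }m\ge n.\tag{4}$$

**Proof:** A solution $w(\tau)$ with $w(0)=z\in{\bf D}_4$ has speed at most $M_n$ while it lies in ${\bf D}_5$. So it exists for $|\tau|\le1/q_n$ and stays within $\delta_n\le1/10$ of $z$. It depends holomorphically on $z$, and is constant if $z=0$.

Along this solution Cauchy's estimate gives $|X_n'|\le2M_n$, so $|\ddot w|=|X_n'(w)X_n(w)|\le2M_n^2$. By Taylor's formula, the second expression in (3) is at most $M_n^2/q_n^2=\delta_n^2\le1/q_n$.

Finally $\frac{d}{d\tau}H_n(w)=2\pi i\,H_n(w)$, which gives (4) for $m=n$. For $j\ge n$ the map $h_{q_j}$ commutes with $R_{1/q_n}$, because $q_n$ divides $q_j$. This gives (4) for all $m\ge n$. $\diamondsuit$

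For $t=\sum\epsilon_n/q_n\in C$ we define
$$f_t=\lim_{N\to\infty}\ g_{N,\epsilon_N}\circ\dots\circ g_{1,\epsilon_1}\qquad\text{on }{\bf D}_3.$$
The $k$-th factor moves points by at most $\delta_k$, and $\sum\delta_k\le1/10$. So all these compositions are defined on ${\bf D}_3$ and converge uniformly. The $N$-th composition is $f_{t_N}$, and
$$|f_t-f_{t_n}|\le\sum_{k>n}\delta_k\le\frac1{10q_n}\qquad\text{on }{\bf D}_3,\quad n\ge0.\tag{5}$$
The case $n=0$ says that $|f_t(z)-z|\le1/10$ on ${\bf D}_3$. By Cauchy's estimate $|f_t'-1|\le1/10$ on the convex set ${\bf D}_2$, so
$$\tfrac9{10}|z-z'|\le|f_t(z)-f_t(z')|\le\tfrac{11}{10}|z-z'|\qquad(z,z'\in{\bf D}_2).\tag{6}$$
In particular $f_t$ is univalent on ${\bf D}_2$.

**Proposition 2.4.2.** *For $t,t'\in C$ and $n\ge0$ we have $f_t(z)=e^{2\pi it}z+O(z^2)$ and, on ${\bf D}_2$,*
$$f_t\circ f_{t'}=f_{t'}\circ f_t,\qquad f_t\circ f_{-t}={\rm id},\qquad f_t=f_{t_n}\circ f_{t-t_n}.$$

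**Proof:** If $t$ is terminating, then (4) shows that for all large $m$
$$f_t=H_m^{-1}\circ R_t\circ H_m\qquad\text{near }0,\tag{7}$$
where $H_m^{-1}$ is the inverse branch fixing $0$. So for terminating times all the assertions hold near $0$. The compositions are defined on ${\bf D}_2$, since each map sends ${\bf D}_2$ into ${\bf D}_{2.1}$, and the identities extend to ${\bf D}_2$ by analytic continuation. For general times, apply this to $t_N,t'_N$ and let $N\to\infty$. $\diamondsuit$

Since $f_{-t}({\bf D}_{3/2})\subset{\bf D}_2$, the inverse of $f_t|_{{\bf D}_2}$ is defined on ${\bf D}_{3/2}$, where it equals the univalent map $f_{-t}$.

### 2.5 Formation of the hedgehog.

Put $\psi_1={\rm id}$ and $\psi_{n+1}=\psi_n\circ k_{q_n}$. By Lemma 2.3.1, $\psi_n$ is holomorphic near $\overline{\bf D}$, fixes $0$, and satisfies $H_n\circ\psi_n={\rm id}$. Hence it is univalent near $\overline{\bf D}$, and $K_n=\psi_n(\overline{\bf D})$ is a closed Jordan domain. The same lemma gives
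$$[0,1]\subset K_{n+1}\subset K_n\subset\overline{\bf D},\qquad H_n(K_n)=\overline{\bf D}.$$
We define
$$K=\bigcap_{n\ge1}K_n.$$
As a decreasing intersection of continua, $K$ is compact and connected. Its complement is an increasing union of connected sets, and so is connected. It contains $[0,1]$, so it contains $0$ and meets $\partial{\bf D}$.

## 3. Proof of the main theorem.

We first check that $K$ is a common hedgehog, and then prove the two estimates for $\Psi$.

**Proposition 3.1.** *$f_t(K)=f_t^{-1}(K)=K$ for every $t\in C$.*

**Proof:** Let $t$ be terminating and $m$ large. By (7), $f_t\circ\psi_m=\psi_m\circ R_t$ near $0$, and hence on $\overline{\bf D}$. So $f_t(K_m)=K_m$ for all large $m$, and $f_t(K)\subset K$. Since $K$ is closed, (5) extends this inclusion to all $t\in C$. Applying it to both $t$ and $-t$ gives the equalities. $\diamondsuit$

**Proposition 3.2.** *If $t\in C$ is irrational, then $f_t$ is non-linearisable.*

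**Proof:** Suppose that $f_t\circ L=L\circ R_t$ on ${\bf D}_r$, with $L(w)=w+O(w^2)$. Shrinking $r$, we may assume that $L$ is univalent and $L({\bf D}_r)\subset{\bf D}$.

For $0<\rho<r$, the Jordan curve $L(\{|w|=\rho\})$ separates $0$ from $1$, so it contains a point of $[0,1]\subset K$. The orbit of this point is dense in the curve, and $K$ is closed and invariant. So the whole curve lies in $K$.

Thus $L({\bf D}_r)\subset K\subset K_n$, and $H_n\circ L$ maps ${\bf D}_r$ into $\overline{\bf D}$. The Schwarz lemma gives $2^{n-1}\le H_n'(0)\le1/r$ for every $n$, which is absurd. $\diamondsuit$

So $K$ is a hedgehog for every $f_t$ with $t\in C$ irrational. It contains
$${\cal E}=\Psi(C\times[1,2])=\bigcup_{\theta\in C}f_\theta([1/2,1]),$$
by Proposition 3.1. Assertion (a) holds because $f_\theta$ is holomorphic and univalent on ${\bf D}_2$. It remains to prove (b).

**Proposition 3.3.** *$\Psi$ is $\alpha$-Hölder for each $\alpha\in(0,1)$.*

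**Proof:** By (6), $\Psi$ is Lipschitz in $s$, uniformly in $\theta$. Suppose that the digits of $\theta,\theta'$ first differ in the $n$-th place, so that $\theta_{n-1}=\theta'_{n-1}$. By (5), (1) and (2),
$$|\Psi(\theta,s)-\Psi(\theta',s)|\le2\sum_{k\ge n}\delta_k\le3\delta_n\le3A_\alpha\,q_n^{-\alpha}\le6A_\alpha|\theta-\theta'|^\alpha .$$
Here $A_\alpha=\sup_{k\ge1}q_k^{\,\alpha-k/(k+1)}$, which is finite because the exponent is negative for large $k$. $\diamondsuit$

**Proposition 3.4.** *For all $(\theta,s),(\theta',s')\in C\times[1,2]$,*
$$|\Psi(\theta,s)-\Psi(\theta',s')|\ge\tfrac1{10}\,|(\theta,s)-(\theta',s')|.$$

**Proof:** If $\theta=\theta'$, this follows from (6). Otherwise let $\epsilon\ne\epsilon'$ be the first digits in which $\theta$ and $\theta'$ differ, occurring in the $n$-th place. Put $u=\theta_{n-1}=\theta'_{n-1}$, $x=s/2$, $x'=s'/2$, and
$$p=f_{\theta-u}(x),\qquad p'=f_{\theta'-u}(x').$$
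These points lie in ${\bf D}_2$. By Proposition 2.4.2, $\Psi(\theta,s)=f_u(p)$ and $\Psi(\theta',s')=f_u(p')$.

The first $n-1$ digits of $\theta-u$ vanish, so by (5) the point $p$ is within $1/(10q_n)$ of $g_{n,\epsilon}(x)$. Likewise $p'$ is within $1/(10q_n)$ of $g_{n,\epsilon'}(x')$. With (3), this gives
$$|p-p'-\zeta|\le\frac{11}{5q_n},\qquad\text{where}\quad\zeta=x-x'+\frac{\epsilon X_n(x)-\epsilon'X_n(x')}{q_n}.$$
Either exactly one of $\epsilon,\epsilon'$ is zero, or they have opposite signs. In both cases Lemma 2.3.2(ii) and (2) give
$${\rm Re}\,\zeta=x-x',\qquad|{\rm Im}\,\zeta|\ge\frac\pi{q_n}\ge|\theta-\theta'|.$$
Hence $|\zeta|\ge\frac12|(\theta,s)-(\theta',s')|$. Moreover $11/5<3\pi/4$, so $|p-p'-\zeta|\le\frac34|\zeta|$, and therefore $|p-p'|\ge\frac14|\zeta|$. Applying (6) to $f_u$, we obtain
$$|\Psi(\theta,s)-\Psi(\theta',s')|\ge\tfrac9{10}\cdot\tfrac14\cdot\tfrac12\,|(\theta,s)-(\theta',s')|,$$
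and $9/80>1/10$. $\diamondsuit$

By Propositions 3.3 and 3.4, $\Psi$ is a homeomorphism onto ${\cal E}$ and satisfies (b). The Main Theorem is proved.

## 4. Remarks.

1. Every non-terminating $t\in C$ is a Liouville number, since $q_nt_n$ is an integer and $0<|t-t_n|\le3/q_{n+1}\le q_n^{-n}$.

2. The set $C\times[1,2]$ is covered by $3^nq_n$ squares of side $1/q_n$, and $3^n=q_n^{o(1)}$. So it has Hausdorff dimension one, and by (b) so does ${\cal E}$. Hedgehogs which themselves have dimension one are constructed in [3].

3. Pérez-Marco proved that non-linearisable hedgehogs have empty interior ([10]; see also [11]). As in [2], the comb is therefore not merely part of an open subset of $K$. This fact is not used above.

4. In [2], non-linearisability is deduced from periodic orbits accumulating at $0$. Such orbits are not part of the statement of the theorem. Proposition 3.2 does not need them, and we make no claim about their existence for our maps.

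## 5. Acknowledgements.

The theorem is due to Biswas [2], and was first announced by Pérez-Marco [9]. Obtaining a Cantor set of commuting maps from nested linearisation domains is Pérez-Marco's idea [8], [9], akin to the approximation by conjugation of Anosov and Katok [1]. The use of entire vector fields in Section 2.4 is Chéritat's [5], in a form close to that of [4]. The digit set $\{-1,0,1\}$ and the presence of a radial segment in the hedgehog both appear in [2]. The functions $\int_0^ze^{-u^q}du$ are classical examples from Nevanlinna theory.
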